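\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The capillary $L_p$ dual Minkowski problem]
{The capillary $L_p$ dual Minkowski problem for $p>q$:
a short proof via the mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p>q$ and an acute contact angle, the capillary $L_p$ dual Minkowski
problem with positive smooth data has exactly one smooth strictly convex
solution. This was shown by Gao and by Hu, Hu and Yang, and the difficulty
lies in the global $C^2$ estimate. We give a simpler proof, in which we bound
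the principal curvatures instead of the principal radii. The auxiliary
function is $\log S-Nh$, where $S$ is the mean curvature, $h$ is the support
function and $N$ is a constant. It has no gradient term, and a single
inequality excludes a maximum on the boundary.
\end{abstract}

\maketitle

{\small
\noindent\textbf{Keywords}: capillary hypersurface, $L_p$ dual Minkowski
problem, curvature estimate, Robin boundary condition.

\noindent\textbf{MSC 2020}: Primary 35J66, 35J96. Secondary 52A20, 53C42.}

\section{Introduction}

Minkowski-type problems ask for a convex body with a prescribed geometric
measure. The $L_p$ dual Minkowski problem of Lutwak, Yang and Zhang
\cite{LYZ} is a family of such problems with two real parameters $p,q$. It
contains the $L_p$ problem of Lutwak \cite{Lut} and the dual problem of Huang,
Lutwak, Yang and Zhang \cite{HLYZ}. For closed hypersurfaces, smooth data and
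$p>q$, it was solved by Huang and Zhao \cite{HZ}. This note concerns the
corresponding theorem in a half-space.

\subsection{The capillary $L_p$ dual Minkowski problem}
A hypersurface in the half-space $\{x_{n+1}\geq0\}\subset\R^{n+1}$ is
\emph{capillary} if it meets the hyperplane $\{x_{n+1}=0\}$ along its boundary
at a constant angle $\theta$. When it is strictly convex, its support function
$h$ can be regarded as a function on the closed spherical cap
\[
  C_\theta=\{\xi\in\R^{n+1}:\ \xi_{n+1}\geq0,\ |\xi-\cos\theta\,e|=1\},
  \qquad e=(0,\dots,0,-1).
\]
Let $\sigma$ and $\nabla$ be the round metric and connection of $C_\theta$,
and let $\mu$ be the outward unit conormal of $\partial C_\theta$. Given a
positive $f\in C^\infty(C_\theta)$, the capillary $L_p$ dual Minkowski problem
is to solve
\begin{equation}\label{Eq}
\left\{
\begin{aligned}
  \det(\nabla^2h+h\sigma)
    &=fh^{p-1}\bigl(h^2+|\nabla h|^2\bigr)^{\frac{n+1-q}{2}}
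    &&\text{in }C_\theta,\\
  h_\mu&=\cot\theta\,h&&\text{on }\partial C_\theta,
\end{aligned}
\right.
\end{equation}
with $h$ positive and \emph{strictly convex}, which means that
$A:=\nabla^2h+h\sigma>0$ on $C_\theta$.

The study of the case $q=n+1$, where the right-hand side does not involve
$\nabla h$, was begun by Mei, Wang and Weng \cite{MWWa,MWWb}. Gao \cite{Gao1}
formulated the general problem and solved it for $p>q$, $q\leq1$ and acute
$\theta$. The restriction $q\leq 1$ was removed for $n=2$ by Hu and Yang, in
an earlier version of \cite{HHY}. It was then removed for $n\geq3$ by Gao
\cite{Gao2}, and for all $n\geq2$ by Hu, Hu and Yang \cite{HHY}.

\subsection{Main result}
We give a new proof of their theorem.

\begin{theorem}[\cite{Gao2,HHY}]\label{main}
Let $n\geq2$, let $p>q$ be real numbers, and let $0<\theta<\pi/2$. For every
positive $f\in C^\infty(C_\theta)$, Eq.~\eqref{Eq} has exactly one positive
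strictly convex solution $h\in C^\infty(C_\theta)$.
\end{theorem}

Only the $C^2$ estimate is at issue. Both earlier proofs bound the sum
$\sigma_1(A)$ of the principal radii, where $\sigma_k$ is the $k$-th
elementary symmetric function. Their auxiliary functions are
\begin{align*}
  &\log\sigma_1(A)+ah+b|\nabla h|^2+\log\sigma_{n-1}(A)
     &&\text{in \cite{Gao2}},\\
  &\log\sigma_1(A)+ah+b|\nabla(h/l)|^2
     &&\text{in \cite{HHY}},
\end{align*}
where $l$ is the support function of the unit cap. The later work on flows
\cite{Gao3,HHYflow} adapts the same two functions. We use
\begin{equation}\label{Q}
  Q=\log S-Nh,\qquad S=\tr(A^{-1}).
\end{equation}
Geometrically, $S$ is the mean curvature of the hypersurface.

Here is the reason for this choice. Let $\lambda_i$ be the eigenvalues of $A$.
Differentiating the right-hand side of \eqref{Eq} twice in the $i$-th
direction produces an error of size $\lambda_i^2$. For $\log\sigma_1(A)$ these
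errors add up to the order of $\sigma_1(A)$. The good term supplied by $-h$ has
the order of $S$, which can be much smaller when $n\geq3$. This is why a
gradient term is added, and that term must then be controlled both in the
interior and on the boundary. For $\log S$, the $i$-th error comes with the
weight $\lambda_i^{-2}/S$, so it is harmless from the start.

\begin{remark}\label{credit}
The quantity $S$ is already present in Gao's auxiliary function, because
$\sigma_{n-1}(A)=S\det A$. The two computations in Lemma~\ref{key} below occur
as parts of the longer argument in \cite[Lemma~2.3 and Section~4]{Gao2}. Our
observation is that they suffice: $\log\sigma_1(A)$, $\log\det A$ and the
gradient term can all be dropped, and the case analysis at a boundary maximum
disappears with them. For closed convex hypersurfaces, pairing the logarithm of
a curvature with a large negative multiple of the support function, or of its
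logarithm, is a known device; see Guan, Ren and Wang \cite{GRW} and Chu
\cite{Chu}. Our lower-order estimates and continuity argument are the usual
ones, as in \cite{MWWb,Gao2}, arranged so that one comparison lemma gives both
the $C^0$ bound and uniqueness.
\end{remark}

\subsection{Outline of the proof}
In Section~\ref{se2} we prove two differential inequalities for $S$, one in
the cap and one on its boundary. Section~\ref{se3} contains the comparison
lemma and the bounds for $h$ and $\nabla h$. In Section~\ref{se4} we apply the
maximum principle to \eqref{Q}. This bounds $A$ from below, and the equation
then bounds $A$ from above. Section~\ref{se5} concludes by the continuity
method. The only PDE results quoted without proof are the linear Schauder theory
and the $C^{2,\gamma}$ estimate for concave \emph{uniformly} elliptic equations
with an oblique boundary condition. They are stated where they are used.

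\section{Preliminaries}\label{se2}

Throughout, $n,p,q,\theta$ are as in Theorem~\ref{main} and $\beta=n+1-q$.
Subscripts on functions, and subscripts after a comma, denote covariant
derivatives in an orthonormal frame. On $\partial C_\theta$ we take $e_n=\mu$,
and the index $\alpha$ runs from $1$ to $n-1$.

\subsection{The spherical cap}
The cap is a geodesic ball of radius $\theta$ in a unit sphere, so
$\nabla_{e_\alpha}\mu=\cot\theta\,e_\alpha$. If $r$ is the geodesic distance
from its pole, then $\nabla^2\cos r=-\cos r\,\sigma$. Hence the positive
function $l=1-\cos\theta\cos r$ satisfies
\begin{equation}\label{l}
  \nabla^2l+l\sigma=\sigma\quad\text{in }C_\theta,\qquad
  l_\mu=\cot\theta\,l\quad\text{on }\partial C_\theta.
\end{equation}

\begin{lemma}\label{max}
If $w\in C^2(C_\theta)$ and $w_\mu=0$ on $\partial C_\theta$, then
$\nabla w=0$ and $\nabla^2w\leq0$ at every maximum point of $w$.
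\end{lemma}

\begin{proof}
Only a boundary point needs discussion. There the tangential derivatives
vanish, so $\nabla w=0$. If $\langle\tau,\mu\rangle<0$, the geodesic with
initial velocity $\tau$ enters the cap, and Taylor's formula gives
$\nabla^2w(\tau,\tau)\leq0$. This extends to all $\tau$ by continuity and the
symmetry $\tau\mapsto-\tau$.
\end{proof}

\subsection{Basic properties and differential identities}
In this subsection $h\in C^\infty(C_\theta)$ is any strictly convex function
with $h_\mu=\cot\theta\,h$ on $\partial C_\theta$. We recall some standard
identities. The Ricci identity on the unit sphere,
$h_{ij,k}-h_{ik,j}=h_j\delta_{ik}-h_k\delta_{ij}$, shows that $A_{ij,k}$ is
symmetric in all three indices. The Ricci identity for $A$ then gives, for
fixed $i$ and $k$,
\begin{equation}\label{comm}
  A_{ii,kk}-A_{kk,ii}=A_{ik,ik}-A_{ik,ki}=A_{ii}-A_{kk}.
\end{equation}
On the boundary,
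$A_{\alpha n}=h_{\alpha n}=e_\alpha(h_\mu)-\cot\theta\,h_\alpha=0$.
Differentiating $A(e_\alpha,\mu)=0$ along $e_\alpha$ gives
$A_{\alpha n,\alpha}-\cot\theta\,A_{nn}+\cot\theta\,A_{\alpha\alpha}=0$. Thus
\begin{equation}\label{bdry}
  A_{\alpha n}=0,\qquad
  A_{\alpha\alpha,n}=\cot\theta\,(A_{nn}-A_{\alpha\alpha})
  \qquad\text{on }\partial C_\theta.
\end{equation}

From now on we compute in a frame that diagonalizes $A$ at the point in
question. By \eqref{bdry}, this is compatible with $e_n=\mu$. We write
\[
  \lambda_i=A_{ii},\qquad \kappa_i=\lambda_i^{-1},\qquad
  S=\tr(A^{-1})=\sum_i\kappa_i,\qquad F=\log\det A.
\]

\begin{lemma}\label{key}
We have
\begin{align}
  \sum_k\kappa_k(\log S)_{kk}&\geq-\frac1S\sum_i\kappa_i^2F_{ii}
     &&\text{in }C_\theta,\label{keyint}\\
  S_n&\leq-\kappa_nF_n&&\text{on }\partial C_\theta.\label{keybdry}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $\log\det A$ and $\tr(A^{-1})$, we get
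\begin{equation}\label{der}
\begin{aligned}
  F_i&=\sum_k\kappa_kA_{kk,i},&\qquad
  F_{ii}&=\sum_k\kappa_kA_{kk,ii}-\sum_{j,k}\kappa_j\kappa_kA_{jk,i}^2,\\
  S_k&=-\sum_i\kappa_i^2A_{ii,k},&
  S_{kk}&=-\sum_i\kappa_i^2A_{ii,kk}+2\sum_{i,j}\kappa_i^2\kappa_jA_{ij,k}^2.
\end{aligned}
\end{equation}
Hence, by \eqref{comm} and the symmetry of $A_{ij,k}$,
\[
  \sum_k\kappa_kS_{kk}+\sum_i\kappa_i^2F_{ii}
  =\sum_{i,j,k}\kappa_i^2\kappa_j\kappa_kA_{ij,k}^2
    +\Bigl(n\sum_i\kappa_i^2-S^2\Bigr).
\]
The Cauchy--Schwarz inequality gives $S^2\leq n\sum_i\kappa_i^2$ and
$S_k^2\leq S\sum_i\kappa_i^3A_{ii,k}^2$. Keeping only the terms with $j=i$ in
the triple sum, we see that the right-hand side is at least
$S^{-1}\sum_k\kappa_kS_k^2$. Division by $S$ yields \eqref{keyint}.

On the boundary, \eqref{der} and \eqref{bdry} give
\[
  S_n+\kappa_nF_n
  =\sum_\alpha\kappa_\alpha(\kappa_n-\kappa_\alpha)A_{\alpha\alpha,n}
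  =\cot\theta\sum_\alpha\kappa_\alpha
     (\kappa_n-\kappa_\alpha)(\lambda_n-\lambda_\alpha)\leq0,
\]
since $\cot\theta\geq0$ and $t\mapsto1/t$ is decreasing.
\end{proof}

\section{$C^0$ and $C^1$ estimates}\label{se3}

Put $B[v]=\nabla^2v+dv\otimes dv+\sigma$, so that $A=hB[\log h]$. Let
$\mathcal V$ be the set of $v\in C^2(C_\theta)$ with $B[v]>0$ on $C_\theta$
and $v_\mu=\cot\theta$ on $\partial C_\theta$. For $v\in\mathcal V$ define
\[
  \Phi[v]=\log\det B[v]-\frac\beta2\log\bigl(1+|\nabla v|^2\bigr)-(p-q)v.
\]
Then $h=e^v$ is a strictly convex solution of \eqref{Eq} if and only if
$v\in\mathcal V$ and $\Phi[v]=\log f$. By \eqref{l}, $\log l\in\mathcal V$.

\begin{lemma}[\textbf{Comparison and $C^0$ estimate}]\label{C0}
For $v,w\in\mathcal V$,
\begin{equation}\label{comparison}
  (p-q)\max_{C_\theta}|v-w|\leq\max_{C_\theta}\bigl|\Phi[v]-\Phi[w]\bigr|.
\end{equation}
In particular, every positive strictly convex solution of \eqref{Eq} satisfies
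$m\leq h\leq M$, with positive constants $m,M$ depending only on
$n,p,q,\theta$ and $\|\log f\|_{C^0}$.
\end{lemma}

\begin{proof}
At a maximum point of $v-w$, Lemma~\ref{max} gives $\nabla v=\nabla w$ and
$0<B[v]\leq B[w]$. So $(p-q)(v-w)\leq\Phi[w]-\Phi[v]$ at that point.
Exchanging $v$ and $w$, we obtain \eqref{comparison}. For the last assertion,
take $v=\log h$ and $w=\log l$.
\end{proof}

\begin{lemma}[\textbf{$C^1$ estimate}]\label{C1}
Every positive smooth strictly convex solution of \eqref{Eq} satisfies
\[
  P:=h^2+|\nabla h|^2\leq M^2/\sin^2\theta.
\]
\end{lemma}

\begin{proof}
We have $P_i=2\sum_kA_{ik}h_k=2\lambda_ih_i$. At an interior maximum of $P$
this forces $\nabla h=0$, so $P=h^2$. At a boundary maximum it forces
$h_\alpha=0$, so $P=h^2+h_\mu^2=h^2/\sin^2\theta$.
\end{proof}

\section{$C^2$ estimates}\label{se4}

\begin{theorem}[\textbf{$C^2$ estimate}]\label{C2}
Every positive smooth strictly convex solution of \eqref{Eq} satisfies
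\[
  C^{-1}\sigma\leq\nabla^2h+h\sigma\leq C\sigma\qquad\text{on }C_\theta,
\]
where $C$ depends only on $n,p,q,\theta$ and $\|\log f\|_{C^2}$.
\end{theorem}

\begin{proof}
The equation reads $F=\log f+(p-1)\log h+\frac\beta2\log P$. We have
\[
  h_{ii}=\lambda_i-h,\qquad P_i=2\lambda_ih_i,\qquad
  P_{ii}=2\sum_kh_kA_{ii,k}+2\lambda_i(\lambda_i-h).
\]
By Lemmas~\ref{C0} and \ref{C1}, the functions $h$, $1/h$, $P$, $1/P$ and
$|\nabla h|$ are bounded. So there is $C_0>0$, depending only on the stated
quantities, such that for each $i$
\begin{equation}\label{rhs}
  |F|\leq C_0,\qquad |F_i|\leq C_0(1+\lambda_i),\qquad
  F_{ii}\leq\frac\beta P\sum_kh_kA_{ii,k}+C_0(1+\lambda_i^2).
\end{equation}
Let $\xi_0\in C_\theta$ be a maximum point of
\[
  Q=\log S-Nh,\qquad N=\frac{4C_0(1+\tan\theta)}{m}.
\]
We claim that $S(\xi_0)\leq C_1:=\max\{n,\,2(n+|\beta|)/m\}$. We compute at
$\xi_0$ and may assume that $S\geq n$ there.

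\smallskip
\noindent\textbf{Case 1. $\xi_0\in\partial C_\theta$.}
By \eqref{keybdry} and \eqref{rhs}, $S_n\leq C_0(\kappa_n+1)\leq2C_0S$. Hence
\[
  0\leq Q_n\leq2C_0-Nm\cot\theta<0,
\]
so this case does not occur.

\smallskip
\noindent\textbf{Case 2. $\xi_0\notin\partial C_\theta$.}
Since $\nabla Q=0$, we have $\sum_i\kappa_i^2A_{ii,k}=-S_k=-NSh_k$. So
\eqref{rhs} gives
\[
  \sum_i\kappa_i^2F_{ii}
  \leq-\beta NS\frac{|\nabla h|^2}{P}+C_0\sum_i(\kappa_i^2+1)
  \leq|\beta|NS+2C_0S^2.
\]
Using \eqref{keyint} and $\sum_k\kappa_kh_{kk}=n-hS$, we find
\[
  0\geq\sum_k\kappa_kQ_{kk}\geq(Nh-2C_0)S-N(n+|\beta|).
\]
As $Nh-2C_0\geq Nm/2$, the claim follows.

\smallskip
The inequality $Q\leq Q(\xi_0)$ now gives $S\leq C_2:=C_1e^{NM}$ on
$C_\theta$. Therefore, at every point,
\[
  C_2^{-1}\leq\lambda_i=e^F\prod_{j\neq i}\kappa_j\leq e^{C_0}C_2^{\,n-1}.
  \qedhere
\]
\end{proof}

Higher derivatives are controlled by the classical uniformly elliptic theory.
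It applies on $C_\theta$ because stereographic projection maps the cap onto a
closed Euclidean ball. Consider the problem
\begin{equation}\label{model}
  G(\nabla^2h+h\sigma)=\psi(\xi,h,\nabla h)\quad\text{in }C_\theta,\qquad
  h_\mu=\cot\theta\,h\quad\text{on }\partial C_\theta,
\end{equation}
where $\psi$ is smooth with compact support, and $G$ is a smooth, concave,
uniformly elliptic, orthogonally invariant function on the symmetric matrices.
We use two facts.
\begin{itemize}
\item[(a)] (Lieberman and Trudinger \cite[Theorems~1.1 and 6.2]{LT}.) A smooth
solution of \eqref{model} satisfies $\|h\|_{C^{2,\gamma}}\leq C$, where
$\gamma\in(0,1)$ and $C$ depend only on $n,\theta,G$ and on bounds for
$\|\psi\|_{C^2}$ and $\|h\|_{C^2}$.
\item[(b)] (Schauder theory \cite[Sections~6.4 and 6.7]{GT}, applied to
difference quotients.) A $C^{2,\gamma}$ solution of \eqref{model} is smooth up
to the boundary. Each norm $\|h\|_{C^k}$ is bounded in terms of
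$k,n,\theta,\gamma,G$, $\|h\|_{C^{2,\gamma}}$ and bounds for $\psi$ and its
derivatives.
\end{itemize}

\begin{corollary}\label{higher}
Every positive strictly convex solution $h\in C^{2,1/2}(C_\theta)$ of
\eqref{Eq} is smooth. Each norm $\|h\|_{C^k}$ is bounded in terms of
$k,n,p,q,\theta$ and bounds for $\log f$ and its derivatives.
\end{corollary}

\begin{proof}
Take a compact interval $J\subset(0,\infty)$ containing all the eigenvalues of
$A$. Extend $\log|_J$ to a smooth concave function $g$ on $\R$ which is affine
with positive slope near $\pm\infty$. Then $h$ solves \eqref{model} with
$G(A)=\tr g(A)$, where $\psi$ is the logarithm of the right-hand side of
\eqref{Eq}, cut off away from the range of $(h,\nabla h)$. By (b), $h$ is
smooth. Lemmas~\ref{C0} and \ref{C1} and Theorem~\ref{C2} now bound
$\|h\|_{C^2}$, and they allow us to choose $J$ and the cutoff independently of
$h$. The estimates follow from (a) and (b).
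\end{proof}

\section{Proof of Theorem \ref{main}}\label{se5}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Existence.}
Define positive smooth functions $f_t$ by
\[
  \log f_t=(1-t)\Phi[\log l]+t\log f,\qquad 0\leq t\leq1.
\]
Let $\mathcal I$ be the set of $t$ for which $\Phi[v]=\log f_t$ has a solution
$v\in\mathcal V\cap C^{2,1/2}(C_\theta)$. Taking $v=\log l$ shows that
$0\in\mathcal I$.

The set $\mathcal V\cap C^{2,1/2}(C_\theta)$ is open in the affine space
$\log l+\mathcal X$, where
\[
  \mathcal X=\{\phi\in C^{2,1/2}(C_\theta):\phi_\mu=0
     \text{ on }\partial C_\theta\}.
\]
With $(B^{ij})=B[v]^{-1}$, the derivative of $\Phi$ at $v$ is
\[
  L\phi=\sum_{i,j}B^{ij}(\phi_{ij}+2v_i\phi_j)
     -\beta\frac{\langle\nabla v,\nabla\phi\rangle}{1+|\nabla v|^2}
     -(p-q)\phi.
\]
If $\phi\in\mathcal X$ and $L\phi=0$, then Lemma~\ref{max} gives
$(p-q)\max\phi\leq0$. The same holds for $-\phi$, so $\phi=0$. By the Fredholm
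alternative for oblique problems \cite[Theorem~6.31 and the discussion after
it]{GT}, a uniformly elliptic operator with $C^{0,1/2}$ coefficients that is
injective on $\mathcal X$ is an isomorphism from $\mathcal X$ onto
$C^{0,1/2}(C_\theta)$. Hence $\mathcal I$ is open in $[0,1]$, by the inverse
function theorem.

Now let $t_j\in\mathcal I$ converge to $t$, with solutions $h_j=e^{v_j}$. The
functions $\log f_{t_j}$ are bounded in every $C^k$. By Corollary~\ref{higher}
and the Arzel\`a--Ascoli theorem, a subsequence of $h_j$ converges in
$C^\infty(C_\theta)$. The limit is positive by Lemma~\ref{C0} and strictly
convex by Theorem~\ref{C2}, and it solves \eqref{Eq} with $f_t$ in place of
$f$. So $\mathcal I$ is closed. It follows that $1\in\mathcal I$, and the
corresponding solution is smooth by Corollary~\ref{higher}.

\smallskip
\noindent\textbf{Uniqueness.}
If $h_1$ and $h_2$ are positive strictly convex solutions, then
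$\Phi[\log h_1]=\Phi[\log h_2]$, and \eqref{comparison} gives $h_1=h_2$.
\end{proof}

\begin{remark}
The theorem also holds for $\theta=\pi/2$, which the estimates of
\cite{Gao2,HHY} do not cover. We used $\cot\theta>0$, rather than
$\cot\theta\geq0$, only to choose $N$ and to exclude Case~1 in
Theorem~\ref{C2}. For $\theta=\pi/2$ take
\[
  Q=\log S-N\tilde h,\qquad \tilde h=h-\tfrac m2\cos r,\qquad N=8C_0/m.
\]
On the boundary $\tilde h_\mu=m/2$, so $Q_n\leq-2C_0$ in Case~1. Moreover
$m/2\leq\tilde h\leq M$, $\nabla^2\tilde h+\tilde h\sigma=A$ and
$|\langle\nabla h,\nabla\tilde h\rangle|\leq2P$. Thus Case~2 gives
$0\geq2C_0S-N(n+2|\beta|)$, which again bounds $S(\xi_0)$. The rest of the
proof is unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Chu}
J. Chu, \emph{A simple proof of curvature estimate for convex solution of
$k$-Hessian equation}, Proc. Amer. Math. Soc. \textbf{149} (2021);
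arXiv:2003.00634.

\bibitem{Gao1}
Y. Gao, \emph{The $L_p$ dual Minkowski problem for capillary hypersurfaces},
preprint.

\bibitem{Gao2}
Y. Gao, \emph{The capillary $L_p$ dual Minkowski problem for $p>q$ in higher
dimensions}, arXiv:2609.07158.

\bibitem{Gao3}
Y. Gao, \emph{The dual Orlicz--Minkowski problem for capillary hypersurfaces},
arXiv:2611.02674.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations
of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GRW}
P. Guan, C. Ren and Z. Wang, \emph{Global $C^2$ estimates for convex solutions
of curvature equations}, Comm. Pure Appl. Math. \textbf{68} (2015),
1287--1325.

\bibitem{HHY}
J. Hu, Y. Hu and B. Yang, \emph{Capillary John ellipsoid theorem with
applications to capillary curvature problems}, arXiv:2603.27252.

\bibitem{HHYflow}
J. Hu, Y. Hu and B. Yang, \emph{Capillary $L_p$ dual Minkowski flow},
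arXiv:2611.02732.

\bibitem{HLYZ}
Y. Huang, E. Lutwak, D. Yang and G. Zhang, \emph{Geometric measures in the
dual Brunn--Minkowski theory and their associated Minkowski problems}, Acta
Math. \textbf{216} (2016), 325--388.

\bibitem{HZ}
Y. Huang and Y. Zhao, \emph{On the $L_p$ dual Minkowski problem}, Adv. Math.
\textbf{332} (2018), 57--84.

\bibitem{LT}
G. M. Lieberman and N. S. Trudinger, \emph{Nonlinear oblique boundary value
problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc.
\textbf{295} (1986), 509--546.

\bibitem{Lut}
E. Lutwak, \emph{The Brunn--Minkowski--Firey theory. I. Mixed volumes and the
Minkowski problem}, J. Differential Geom. \textbf{38} (1993), 131--150.

\bibitem{LYZ}
E. Lutwak, D. Yang and G. Zhang, \emph{$L_p$ dual curvature measures}, Adv.
Math. \textbf{329} (2018), 85--132.

\bibitem{MWWa}
X. Mei, G. Wang and L. Weng, \emph{The capillary Minkowski problem}, Adv.
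Math. \textbf{469} (2025), 110230.

\bibitem{MWWb}
X. Mei, G. Wang and L. Weng, \emph{The capillary $L_p$-Minkowski problem},
arXiv:2505.07746.

\end{thebibliography}

\end{document}
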